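\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp discretization of Orlicz norms]
{Sharp sampling discretization of Orlicz norms on arbitrary subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how many weighted points are needed to discretize an Orlicz norm on every $N$-dimensional space of continuous functions, with no Nikolskii-type assumption. The answer is obtained up to a factor $\ln^3N$ for every Orlicz function of power growth, and up to constants for wide classes of such functions. For $L^p(\log L)^\alpha$ with $p<2$ the order is $N$ if $\alpha\ge0$ and $N\ln\ln N$ if $\alpha<0$; for $p>2$ it is $N^{p/2}(\ln N)^{\max\{\alpha,0\}}$. For some convex functions of at most quadratic growth the order is $N\ln N$. Thus the logarithm recently removed from the $L^p$ theory cannot be removed for Orlicz norms. An application to sampling recovery is given.
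\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a compact metric space with a Borel probability measure $\mu$. All functions below are real-valued. We write $\Phi\in\cO$ if $\Phi\colon[0,\infty)\to[0,\infty)$ satisfies $\Phi(0)=0$, $\Phi(1)>0$ and, for some $0<p_0\le q_0<\infty$,
\begin{equation}\label{growth}
\lambda^{p_0}\Phi(t)\le\Phi(\lambda t)\le\lambda^{q_0}\Phi(t)\qquad\forall t\ge0,\ \lambda\ge1.
\end{equation}
Such a function is a homeomorphism of $[0,\infty)$. The class $\cO$ contains all convex Orlicz functions with the global $\Delta_2$ property. For a finite positive measure $\nu$, put
$$
\Phi_\nu(f):=\int_\Omega\Phi(|f|)\,d\nu,\qquad
\|f\|_{L^\Phi(\nu)}:=\inf\{\lambda>0\colon\Phi_\nu(f/\lambda)\le1\}.
$$

We consider the following question.
{\it How many atoms must a probability measure $\nu$ have in order to reproduce the norm of $L^\Phi(\mu)$ on an $N$-dimensional subspace about which nothing else is known?}

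For $\eps\in(0,1)$, let $m_\Phi(N,\eps)$ be the least $m$ with this property: for every $(\Omega,\mu)$ and every subspace $X_N\subset C(\Omega)$ of dimension at most $N$, there is a probability measure $\nu=\sum_{j=1}^m\lambda_j\delta_{x_j}$ such that
\begin{equation}\label{discr}
(1-\eps)\|f\|_{L^\Phi(\mu)}\le\|f\|_{L^\Phi(\nu)}\le(1+\eps)\|f\|_{L^\Phi(\mu)}\qquad\forall f\in X_N.
\end{equation}
We always assume $N\ge3$. The constants in $\lesssim$ and $\asymp$ may depend on $\Phi$ and $\eps$.

For $\Phi(t)=t^p$ this is the sampling form of the problem of embedding subspaces of $L^p$ into $\ell_p^m$; see the survey \cite{DKT}. The classical results \cite{BLM}, \cite{Ta1}, \cite{Ta2} give $N^{\max\{1,p/2\}}$ points up to logarithms. These logarithms have now been removed: for $p=2$ in \cite{BSS}, for $p=1$ by Reis and Rothvoss \cite{RR}, for the other $p<2$ in \cite{DK1} and \cite{Sim}, and for all $p>2$ by Dai and Kosov \cite{DK2} and by Pellegrino and Teixeira \cite{PT}.

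\vskip .1in
\noindent
{\bf Discretization of Orlicz norms on arbitrary subspaces.}
Kosov and Tikhonov \cite{KT} proved \eqref{discr} with equal weights and $O\bigl(\Phi((BN)^{1/\min\{p_0,2\}})\ln^3(BN)\bigr)$ points when $p_0\ge1$ and $X_N$ satisfies the Nikolskii inequality $\|f\|_\infty\le\sqrt{BN}\|f\|_2$. For powers, Lewis's change of density \cite{Lew} removes this assumption at the price of weights. That reduction uses homogeneity, and for arbitrary subspaces the inequalities in \cite{KT} are one-sided. In the algorithmic literature, bounds polynomial in $N$ appear in \cite{MMWY}, and bounds $N(\ln N)^{O(1)}$ for a class of losses of at most quadratic growth appear in \cite{JLLS}. We know of no earlier determination of the order of $m_\Phi$ beyond power functions.

Set
$$
\omega_\Phi(t):=\sup_{s\ge1}\frac{\Phi(st)}{\Phi(s)},\qquad
\Gamma_\Phi(N):=N\sup_{1\le t\le\sqrt N}\frac{\omega_\Phi(t)}{t^2}.
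$$
Recall that $\varphi$ is almost increasing if $\varphi(s)\le C\varphi(t)$ whenever $s<t$.

\begin{theorem}\label{T1}
Let $\Phi\in\cO$.

$(i)$ One always has $\ \Gamma_\Phi(N)\lesssim m_\Phi(N,\eps)\lesssim\Gamma_\Phi(N)\ln^3N$.

$(ii)$ If $\Phi(t)t^{-p}$ is almost increasing on $(0,\infty)$ for some $p>2$, then
$$
m_\Phi(N,\eps)\asymp\omega_\Phi(\sqrt N).
$$

$(iii)$ If $\Phi(t)t^{-2}$ is nonincreasing, then $m_\Phi(N,\eps)\lesssim N\ln N$. There is a convex function of this kind for which $m_\Phi(N,\eps)\asymp N\ln N$.
\end{theorem}

\vskip .1in
\noindent
{\bf Exact orders below $L^2$.}
In case $(iii)$ we have $\Gamma_\Phi(N)=N$, so $\Gamma_\Phi$ does not determine the answer. The missing factor depends on the curvature of $\Phi$ in logarithmic coordinates, including its sign.

\begin{theorem}\label{T2}
Let $\Phi\in\cO$. Suppose that $G(y):=\ln\Phi(e^y)$ is of class $C^2$ for large $y$ and that $G'(y)\to p\in(0,2)$ as $y\to\infty$. Then, with the conditions on $G''$ imposed for large $y$,
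$$
m_\Phi(N,\eps)\asymp
\begin{cases}
N&\text{if }-Cy^{-2}\le G''(y)\le0,\\
N\ln\ln N&\text{if }G''(y)\asymp y^{-2},\\
N(\ln N)^{\gamma/2}&\text{if }|G''(y)|\asymp y^{\gamma-2},\quad0<\gamma<1.
\end{cases}
$$
\end{theorem}

The last line applies to functions equal to $t^p\exp(\pm\ln^\gamma t)$ for large $t$. Our model case is the Zygmund scale $L^p(\log L)^\alpha$, generated by
$$
\Phi_{p,\alpha}(t):=t^p\ln^\alpha(e^b+t),\qquad p>0,\quad\alpha\in\R,\quad b:=1+2|\alpha|/p.
$$
The choice of $b$ ensures that $\Phi_{p,\alpha}\in\cO$.

\begin{theorem}\label{T3}
One has
$$
m_{\Phi_{p,\alpha}}(N,\eps)\asymp
\begin{cases}
N&\text{if }p<2,\ \alpha\ge0,\\
N\ln\ln N&\text{if }p\le2,\ \alpha<0,\\
N^{p/2}(\ln N)^{\max\{\alpha,0\}}&\text{if }p>2.
\end{cases}
$$
\end{theorem}

So subspaces of $L\log L$ can be discretized with linearly many points, while subspaces of $L^2/\log L$ in general cannot. For variable exponents below $2$ the order is $N\sqrt{\ln N}$ (Example \ref{variable}). All our lower bounds remain true for any fixed distortion and for weights with arbitrary sum.

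Two matters are left open. For $p=2$ and $\alpha>0$ we only obtain the bounds $N\ln^\alpha N$ and $N\ln^{\alpha+3}N$ given by Theorem \ref{T1}$(i)$. Also, our upper bounds are polynomial in $1/\eps$, but we do not optimize the exponent. The case $\alpha=0$ of Theorem \ref{T3} belongs to the works cited above.

\vskip .1in
\noindent
{\bf Sampling recovery.}
As a consequence, $m_\Phi(N,1/2)$ function values suffice to recover any class in $L^\Phi(\mu)$ with an error of the order of its $N$-th uniform Kolmogorov width (Corollary \ref{recovery}). This removes the unbounded factor from the corresponding estimate in \cite[Section 6]{KT}.

\vskip .1in
\noindent
{\bf The method.}
As in \cite{RR} and \cite{PT}, we repeatedly delete a fixed proportion of the points. A linear program with a random objective, as in \cite{ES}, reduces one deletion to an entropy estimate for the convex hull of the functions $\Phi(|f|)$. We encode an element of this hull by a few Poisson sums of elements of $X_N$. Such a sum lies in a space of dimension $kN$, where $k$ is the number of products needed to approximate the kernel $1/\Phi^{-1}(AH)$ in the variables $A$ and $H$. No change of density is used. Estimating nonlinear sums from random linear combinations is the principle of linear sketching; compare the use of stable laws in \cite{In}, of rescaling and hashing in \cite{AKO}, and of L\'evy processes in \cite{PW}. The upper bound in Theorem \ref{T1}$(ii)$ is different: it adapts the argument of \cite{DK2} and relies on an approximation lemma proved there.

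\vskip .1in
\noindent
{\bf Structure of the paper and notation.}
Section \ref{S2} contains the reduction to entropy and a lemma on Poisson sums. Upper bounds are proved in Sections \ref{S3} and \ref{S4}, and lower bounds in Section \ref{S5}. Section \ref{S6} treats the model cases and sampling recovery.

Positive constants $c,C,C_1,\ldots$ may depend on $\Phi$, and $c,C$ may change from line to line. The parameter $\delta$ ranges over $(0,\delta_0]$, with $\delta_0=\delta_0(\Phi)$ small enough for constants to be absorbed in powers of $1/\delta$. Euclidean norms are denoted by $|\cdot|$. A dilation of the argument of $\Phi$ preserves $m_\Phi$ and all our hypotheses, and changes $\omega_\Phi$ by a bounded factor. Hence in the proofs we may assume $\Phi(1)=1$.

\section{Preliminaries: balancing and Poisson sums}\label{S2}

\subsection{Balanced configurations}

\begin{definition}
A \emph{configuration} of size $n$ and dimension $N$ consists of linear functionals $u_1,\ldots,u_n$ on a space $X$ with $\dim X\le N$, and of numbers $A_1,\ldots,A_n\ge1$. We put
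$$
\psi_i(t):=\frac{\Phi(|t|)}{A_i},\quad h_i(H):=\Phi^{-1}(A_iH),\quad
\cB:=\Bigl\{f\in X\colon\sum_{i=1}^n\psi_i(u_i(f))\le n\Bigr\}.
$$
The configuration is \emph{$\eta$-balanced} if there is $s\in[-1,1]^n$ with at least $n/16$ coordinates equal to $-1$ such that
$$
\Bigl|\sum_{i=1}^ns_i\psi_i(u_i(f))\Bigr|\le\eta n\qquad\forall f\in\cB.
$$
\end{definition}

After factoring out the common kernel of the $u_i$, we may assume that $\cB$ is compact.

\begin{lemma}\label{iteration}
Let $C_0,D\ge1$. Suppose that, for all $\eta\in(0,1/2]$, every configuration of dimension $N+1$ and size $n\ge C_0\eta^{-C_0}D$ is $\eta$-balanced. Then $m_\Phi(N,\eps)\le C\eps^{-C_0}D$, where $C=C(\Phi,C_0)$.
\end{lemma}

\begin{proof}
Restrict the functions to the support of $\mu$ and adjoin the constant $1$ to $X_N$. In the resulting space $X$ the set $U:=\{f\colon\Phi_\mu(f)\le1\}$ is compact and contains $1$. Put $e(\nu):=\sup_{f\in U}|\Phi_\nu(f)-\Phi_\mu(f)|$ and fix $\eps'\in(0,1/8)$. By equicontinuity, there is a finitely supported $\nu$ with $e(\nu)\le\eps'/2$.

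Let $\nu=\sum_{i=1}^mc_i\delta_{x_i}$ with $c_i>0$ and $e(\nu)\le1$. Then $\sum c_i=\Phi_\nu(1)\le2$, so $n\ge m/2$ of the weights are at most $4/m$. The corresponding evaluations, with $A_i=4/(mc_i)$, form a configuration for which $U\subset\cB$. It is $\eta$-balanced with $\eta=(2C_0D/m)^{1/C_0}$, provided that $\eta\le1/2$. Replace these weights by $(1+s_i)c_i$. This deletes at least $m/32$ atoms and changes $e(\nu)$ by at most $4\eta$.

Repeat this step as long as $m>M:=C(\eps')^{-C_0}D$. The sizes decrease geometrically, so the errors add up to at most $C'(D/M)^{1/C_0}\le\eps'/2$ if $C$ is large. The final measure has at most $M$ atoms and $e(\nu)\le\eps'$. Its mass is within $\eps'$ of $1$, and after normalization $e(\nu)\le4\eps'$. If $\|f\|_{L^\Phi(\mu)}=1$, then $\Phi_\mu(f)=1$, and \eqref{growth} places $\|f\|_{L^\Phi(\nu)}$ between $(1-4\eps')^{1/p_0}$ and $(1+4\eps')^{1/p_0}$. Take $\eps'=c\eps$.
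\end{proof}

\subsection{An entropy condition}

Let $\cW\subset\R^n$ be the convex hull of the vectors $(\psi_i(u_i(f)))_{i\le n}$, $f\in\cB$. It is compact and contains $0$. Each $w\in\cW$ has the form
\begin{equation}\label{hull}
w_i=\int\psi_i(u_i(f))\,\rho(df)
\end{equation}
with a finitely supported probability measure $\rho$ on $\cB$. Since $\sum w_i\le n$, we have $w_i\le64$ for all but at most $n/64$ indices.

We call $\cN\subset\R^n$ a \emph{$\delta$-net} if for each $w\in\cW$ there is $y\in\cN$ with $|w_i-y_i|\le\delta$ for all but at most $n/16$ indices.

\begin{lemma}\label{entropy}
If there is a $\delta$-net with $\ln|\cN|<n/16$, then the configuration is $3\delta$-balanced.
\end{lemma}

\begin{proof}
Let $K:=\{s\colon|\langle s,w\rangle|\le3\delta n\ \ \forall w\in\cW\}$. For $g\in\{-1,1\}^n$, let $s$ maximize $\langle g,s\rangle$ on $K\cap[-1,1]^n$. Both sets contain $0$ in their interiors, so $g$ is the sum of a normal to the cube and a normal to $K$ at $s$. That is,
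$$
g=z+\lambda(w^+-w^-),\qquad w^\pm\in\cW,\quad\lambda\ge0,
$$
where $\langle z,s\rangle\ge0$, $z_i=0$ whenever $|s_i|<1$, and $\lambda\langle s,w^+-w^-\rangle=3\delta n\lambda$. From $\langle g,s\rangle\le n$ we get $\lambda\le1/(3\delta)$. Therefore $g_i(w_i^+-w_i^-)\ge3\delta$ whenever $|s_i|<1$.

Suppose that, for every $g$, fewer than $n/8$ coordinates of $s$ have modulus one. Approximate $w^\pm$ by $y^\pm\in\cN$. Then $g$ differs from the sign vector of $y^+-y^-$ in at most $n/4$ places. By Hoeffding's inequality, a Hamming ball of radius $n/4$ contains at most $2^ne^{-n/8}$ points. Hence $|\cN|^2e^{-n/8}\ge1$, a contradiction. So some maximizer has at least $n/8$ coordinates of modulus one, and either $s$ or $-s$ is the required vector.
\end{proof}

To count nets, we use the Sauer--Shelah bound in the following form. For affine functions $\ell_1,\ldots,\ell_M$ on a space of dimension at most $d$,
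\begin{equation}\label{sauer}
\ln\#\bigl\{({\bf 1}_{\{\ell_j(z)>0\}})_{j\le M}\colon z\bigr\}\le d\ln(e+eM/d).
\end{equation}

\subsection{Poisson sums}

For a finite measure $\Pi$ on a finite-dimensional space, let $Z(\Pi)$ be the sum of the points of a Poisson process with intensity $\Pi$, each multiplied by an independent random sign. We call these points \emph{jumps}. A linear image of $Z(\Pi)$ is the Poisson sum of the image measure. We write $\|F\|_{C^j}$ for the largest uniform norm of the differentials of $F$ of orders $0,\ldots,j$.

\begin{lemma}\label{poisson}
Let $\Theta\in C^4(\R^R)$ be even, with $\Theta(0)=0$, and let $v:=\int\min\{1,|y|^2\}\,\Pi(dy)$. Then, for $\tau>0$,
$$
\Bigl|\frac1\tau\E\,\Theta(Z(\tau\Pi))-\int\Theta\,d\Pi\Bigr|\le2\tau v^2\|\Theta\|_{C^4}.
$$
\end{lemma}

\begin{proof}
The process $Z(\tau\Pi)$ has the generator
$$
\mathcal LF(z)=\frac12\int\bigl(F(z+y)+F(z-y)-2F(z)\bigr)\,\Pi(dy),
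$$
and $\|\mathcal LF\|_{C^j}\le2v\|F\|_{C^{j+2}}$. The function $\tau\mapsto\E\,\Theta(Z(\tau\Pi))$ vanishes at $0$ and has derivative $\mathcal L\Theta(0)=\int\Theta\,d\Pi$ there. Its second derivative $\E\,\mathcal L^2\Theta(Z(\tau\Pi))$ is bounded by $4v^2\|\Theta\|_{C^4}$. Apply Taylor's formula.
\end{proof}

\section{Discretization for functions of at most quadratic growth}\label{S3}

\subsection{The key step}

\begin{proposition}\label{key}
Fix a configuration of size $n$ and dimension $N$. Let $Q\ge1/\delta$, and let $k$ and $R\le Q$ be positive integers. Suppose that we are given a finite measure space $(\mathcal M,\pi)$, a measurable map $\zeta\colon\mathcal M\to\R^k$, and linear maps $T_i\colon\R^k\to\R^R$. Let $\Theta\colon\R^R\to\R$ be even, with $\Theta(0)=0$ and $\|\Theta\|_{C^4}\le Q$, and assume that truncating the coordinates of $z$ to $[-2,2]$ does not change $\Theta(z)$. Assume that, for all $i$ and $0\le t\le h_i(n)$,
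\begin{align}
\Bigl|\int\Theta(tT_i\zeta)\,d\pi-\psi_i(t)\Bigr|&\le C\delta(1+\psi_i(t)),\label{model1}\\
\int\min\{1,|tT_i\zeta|^2\}\,d\pi&\le Q(1+\psi_i(t)).\label{model2}
\end{align}
Then there is a $C'\delta$-net with $\ln|\cN|\le Q^{C'}kN\ln\bigl(e+\frac n{kN}\bigr)$.
\end{proposition}

\begin{proof}
Let $w$ be given by \eqref{hull}. Let $\Pi$ be the image of $\rho\times\pi$ in $X^k$ under the map $(f,\omega)\mapsto(\zeta_1(\omega)f,\ldots,\zeta_k(\omega)f)$. Define linear maps $S_i\colon X^k\to\R^R$ by
$$
S_i(f_1,\ldots,f_k):=T_i\bigl(u_i(f_1),\ldots,u_i(f_k)\bigr).
$$
Put $\tau:=\delta Q^{-3}$ and $r:=\lceil64Q^2(\tau\delta)^{-2}\rceil$. For independent copies $Z^1,\ldots,Z^r$ of $Z(\tau\Pi)$, set
$$
y_i:=\frac1{\tau r}\sum_{l=1}^r\Theta(S_iZ^l).
$$
The jumps of $S_iZ^l$ are the vectors $u_i(f)T_i\zeta(\omega)$, and $|u_i(f)|\le h_i(n)$ on $\cB$. Thus, if $w_i\le64$, then \eqref{model1}, \eqref{model2} and Lemma \ref{poisson} give
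$$
|\E y_i-w_i|\le65C\delta+2\tau(65Q)^2Q\le C''\delta.
$$
The variance of $y_i$ is at most $\delta^2/64$. Hence, for some realization, $|y_i-\E y_i|\le\delta$ for all but at most $n/64$ indices.

Now truncate the coordinates of each $S_iZ^l$ to $[-2,2]$ and round them to a grid of step $\tau\delta Q^{-2}$. This changes $y_i$ by at most $\delta$. For each $l$, all the rounded values are determined by the signs of at most $Q^Cn$ affine functions of $Z^l\in X^k$, and these functions do not depend on $w$. Let $\cN$ consist of all vectors $y$ obtainable from rounded values. The bound for $|\cN|$ follows from \eqref{sauer}.
\end{proof}

\begin{corollary}\label{conclusion}
Let $\kappa(n)$ be $\ln\ln n$ or $(\ln n)^\theta$ with $0\le\theta\le1$. Suppose that, for every $\delta$ and every configuration of size $n\ge3$, Proposition \ref{key} applies with $Q\le\delta^{-C}$ and $k\le\delta^{-C}\kappa(n)$. Then $m_\Phi(N,\eps)\lesssim N\kappa(N)$.
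\end{corollary}

\begin{proof}
If $n=TN\kappa(N)$ with $T$ large, then $\kappa(n)\le C\kappa(N)\ln T$. The function $d\ln(e+n/d)$ increases with $d$, so $\ln|\cN|\le\delta^{-C}N\kappa(N)\ln^2T$. This is less than $n/16$ once $T\ge\delta^{-C'}$. Apply Lemmas \ref{entropy} and \ref{iteration}.
\end{proof}

\subsection{Covers by products}

\begin{definition}
A function $K(a,x)$ has a \emph{$\delta$-cover} with $k$ terms and overlap $B\ge1$ if there are nonnegative functions $\beta_j(a)$ and measurable nonnegative functions $\zeta_j(x)$, $j\le k$, such that
$$
e^{K-\delta}\le\max_j\beta_j\zeta_j\le e^{K+\delta},\qquad\sum_j\beta_j\zeta_j\le Be^K.
$$
\end{definition}

Covers on disjoint rectangles can be combined after extension by zero. The numbers of terms add, and the overlap is the largest of the overlaps.

\begin{lemma}\label{slow}
Let $L$ be a Lipschitz function on $\R$ with $|L'(y)+1/p|\le C/(1+y_+)$ a.e. Then $[\ln\delta,\ln(Cn)]$ can be split into at most $\delta^{-3}\ln\ln n$ intervals, with left endpoints $x_j$, such that on the $j$-th interval
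$$
|L(a+x)-L(a+x_j)+(x-x_j)/p|\le\delta\qquad\forall a\ge0.
$$
In particular, $L(a+x)$ has a $\delta$-cover with that many terms and overlap $2$.
\end{lemma}

\begin{proof}
Take $x_0=\ln\delta$ and $x_{j+1}=x_j+c\delta(1+(x_j)_+)$, and integrate the bound for $L'$.
\end{proof}

\begin{lemma}\label{triangle}
Let $K$ be of class $C^2$ on a rectangle $I\times J$, with $\lambda\le|\partial_a\partial_xK|\le C_1\lambda$ for some $\lambda>0$. Then $K$ has a $\delta$-cover with at most $C\delta^{-1/2}(1+\sqrt{\lambda|I||J|})$ terms and overlap $C\delta^{-1/2}$, where $C$ depends only on $C_1$.
\end{lemma}

\begin{proof}
After affine changes of each variable, the rectangle is $[0,T]^2$ with $T^2=\lambda|I||J|$, and $1\le\partial_a\partial_xK\le C_1$. Extend this mixed derivative by $1$ to the plane and regard it as the density of a measure $\sigma$. For $s\in\R$, put
\begin{align*}
\Delta_s(a,x):={}&\sigma\{(a',x')\colon a'\le a,\ x'\le x,\ a'+x'>s\}\\
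&+\sigma\{(a',x')\colon a'\ge a,\ x'\ge x,\ a'+x'<s\}.
\end{align*}
This is the measure of a right triangle with legs of length $|a+x-s|$. Therefore
$$
\tfrac12(a+x-s)^2\le\Delta_s(a,x)\le\tfrac12C_1(a+x-s)^2.
$$
The mixed difference of $\Delta_s$ over any rectangle equals the $\sigma$-measure of that rectangle. Hence $K-\Delta_s$ is the sum of a function of $a$ and a function of $x$. The products $e^{K-\Delta_s}$, with $s\in\sqrt{\delta/C_1}\,\mathbb Z\cap[0,2T]$, form the required cover.
\end{proof}

\subsection{Proof of Theorem \ref{T2}: the upper bounds}

Put $L(y):=-\ln\Phi^{-1}(e^y)$, so that
$$
\xi_i(H):=1/h_i(H)=\exp L(\ln A_i+\ln H).
$$

\begin{lemma}\label{hash}
Assume that $\Phi(\lambda t)\le C\lambda^q\Phi(t)$ for all $t,\lambda\ge1$, where $q<2$. Suppose that $L(a+x)$ has a $\delta$-cover on $[0,\infty)\times[\ln\delta,\ln n]$ with $k_0$ terms and overlap $B\le\delta^{-C}$. Then Proposition \ref{key} applies with $Q\le\delta^{-C'}$ and $k\le\delta^{-C'}k_0$.
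\end{lemma}

\begin{proof}
Let $R:=\lceil B^2(2B)^{q_0}\delta^{-3}\rceil$. The space $\mathcal M$ consists of the pairs $(H,\chi)$, where $H\in[\delta,n]$ carries Lebesgue measure and $\chi\colon\{1,\ldots,k_0\}\to\{1,\ldots,R\}$ is a uniformly random coloring. Let $\zeta(H,\chi)\in\R^{k_0R}$ have the coordinates $\zeta_j(\ln H){\bf 1}_{\{\chi(j)=c\}}$. We can choose $T_i$ so that
$$
(T_i\zeta)_c=\sum_{j\colon\chi(j)=c}z_j,\qquad z_j:=\beta_j(\ln A_i)\zeta_j(\ln H),\qquad c=1,\ldots,R.
$$
Then $e^{-\delta}\xi_i\le\|T_i\zeta\|_\infty\le|T_i\zeta|\le B\xi_i$.

For nonnegative numbers, $(\sum z_j-\max z_j)^2\le\sum_{j\ne j'}z_jz_{j'}$. Apply this in each color class and sum over the colors. The expectation of the right-hand side is at most $(B\xi_i)^2/R$. Hence, for each $H$,
$$
\PP\bigl(\|T_i\zeta\|_\infty>e^{2\delta}\xi_i(H)\bigr)\le B^2/(R\delta^2).
$$

Take a smooth even $\theta\colon\R\to[0,1]$ equal to $0$ on $[0,e^{-\delta}]$ and to $1$ on $[1,\infty)$, with $\|\theta\|_{C^4}\le C\delta^{-4}$. Put $\Theta(z):=1-\prod_c(1-\theta(z_c))$. Then $\|\Theta\|_{C^4}\le\delta^{-C}$. The set $\{H>0\colon t\xi_i(H)\ge1\}$ has length $\psi_i(t)$. Therefore, for $t\le h_i(n)$,
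$$
\psi_i(e^{-\delta}t)-\delta\le\int\Theta(tT_i\zeta)\,d\pi\le\psi_i(e^{3\delta}t)+\frac{B^2}{R\delta^2}\,\psi_i(2Bt).
$$
By \eqref{growth}, this gives \eqref{model1}. Finally, since $q<2$ and $\psi_i(1)\le1$,
$$
\int_0^\infty\min\{1,(t\xi_i(H))^2\}\,dH=\int_0^12s\,\psi_i(t/s)\,ds
\le C\psi_i(\max\{t,1\})\le C(1+\psi_i(t)).
$$
This gives \eqref{model2}.
\end{proof}

Now let $\Phi$ be as in Theorem \ref{T2}. The growth assumption of Lemma \ref{hash} holds with any $q\in(p,2)$. By Corollary \ref{conclusion}, it remains to construct covers with overlap $\delta^{-C}$ and $\delta^{-C}\kappa(n)$ terms, where $N\kappa(N)$ is the asserted order.

The function $L=-G^{-1}$ is Lipschitz on $\R$, and $L'(y)\to-1/p$. For large $y$ we have $L''(y)=(G''/G'^3)(G^{-1}(y))$ and $G^{-1}(y)\asymp y$. So $L''$ satisfies the same condition as $G''$ on some half-line $[y_0,\infty)$, $y_0\ge1$.

{\sc The case $G''\asymp y^{-2}$.} Here Lemma \ref{slow} gives the required cover.

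In the other two cases, the region $x\le2y_0$ is covered with $\delta^{-2}$ terms, by freezing $x$ on intervals of length $c\delta$. In the remaining region we use the variables $a+y_0$ and $x-y_0$. Thus we may assume that $a\ge y_0$ and $y_0\le x\le\ell:=\ln n$.

{\sc The case $-Cy^{-2}\le G''\le0$.} For $\lambda\in[0,1]$, put
$$
K_\lambda(a,x):=\lambda L\Bigl(\frac a\lambda\Bigr)+(1-\lambda)L\Bigl(\frac x{1-\lambda}\Bigr),
$$
where the values at $\lambda=0,1$ are defined by continuity. On $[y_0,\infty)$ the function $L$ is concave, while $L(y)-C_1\ln y$ is convex for some $C_1$. With $\lambda_0:=a/(a+x)$, Jensen's inequality for these two functions gives
\begin{align*}
0\le L(a+x)-K_\lambda(a,x)&\le C_1\Bigl(\lambda\ln\frac\lambda{\lambda_0}+(1-\lambda)\ln\frac{1-\lambda}{1-\lambda_0}\Bigr)\\
&\le\frac{C_1(\lambda-\lambda_0)^2}{\lambda_0(1-\lambda_0)}.
\end{align*}
Let $J:=\lceil2C_1/\delta\rceil$, and round $\lambda_0$ to a multiple $\lambda$ of $1/J$ in the direction of the nearer endpoint of $[0,1]$. Then $|\lambda-\lambda_0|\le\min\{1/J,\lambda_0,1-\lambda_0\}$, and the last expression is at most $\delta$. So the products $\exp K_{j/J}$, $0\le j\le J$, form a $\delta$-cover with $J+1$ terms and overlap $J+1$, independently of $n$.

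{\sc The case $|G''|\asymp y^{\gamma-2}$.} Here $|L'(y)+1/p|\le Cy^{\gamma-1}$. For $a\ge Y_*:=(C\ell/\delta)^{1/(1-\gamma)}$ we get $|L(a+x)-L(a)+x/p|\le\delta$, so one term suffices there. Split the rest into the sets $\{Y\le\max\{a,x\}<2Y\}$, where $Y=2^jy_0$. There are $O(\ln(\ell/\delta))$ such sets. Each consists of at most two rectangles of area $O(Y\min\{Y,\ell\})$, on which the mixed derivative has order $Y^{\gamma-2}$. By Lemma \ref{triangle}, the overlap is $C\delta^{-1/2}$ and the total number of terms is at most
$$
C\delta^{-1/2}\sum_Y\Bigl(1+\sqrt{Y^{\gamma-1}\min\{Y,\ell\}}\Bigr)\le\delta^{-2}\ell^{\gamma/2}.
$$
The upper bounds in Theorem \ref{T2} are proved. \qed

\subsection{Proof of Theorem \ref{T1}$(iii)$: the upper bound}\label{quadratic}

Let $\phi(t):=\Phi(t)t^{-2}$ be nonincreasing. The function
$$
F(s):=\int_0^sr^2\,d(-\phi(r))=2\int_0^s\Phi(r)\,\frac{dr}r-\Phi(s)
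$$
is continuous and nondecreasing, and $F\le2\Phi/p_0$. For $y>0$, let $F^{-1}(y):=\inf\{s\colon F(s)\ge y\}\in(0,\infty]$. In this subsection we set
$$
\xi_i(H):=1/F^{-1}(A_iH),\qquad H_*:=4n/p_0,\qquad E_i:=F^{-1}(A_iH_*).
$$
Then $E_i>h_i(n)$. For $t\le h_i(n)$ we have $\int_t^{E_i}(t/s)^2\,dF(s)=t^2(\phi(t)-\phi(E_i))$. Thus
\begin{equation}\label{repr}
\psi_i(t)=\frac{t^2\phi(E_i)}{A_i}+\int_0^{H_*}(t\xi_i(H))^2\,{\bf 1}_{\{t\xi_i(H)\le1\}}\,dH.
\end{equation}
From this and the formula for $F$ we also get, for $0<\eta\le1/2$,
\begin{equation}\label{aux}
\begin{gathered}
\int_0^{H_*}\min\{1,(t\xi_i(H))^2\}\,dH\le\psi_i(t)+F(t)/A_i\le C\psi_i(t),\\
|\{H\colon|t\xi_i(H)-1|\le\eta\}|\le C\eta\,\psi_i(t).
\end{gathered}
\end{equation}

Take $R=1$ and $\Theta(z):=z^2\chi(z)$. Here $\chi$ is smooth and even, equals $1$ on $[0,1]$, decreases to $0$ on $[1,1+\delta]$, vanishes afterwards, and has $\|\chi\|_{C^4}\le C\delta^{-4}$. Let $\mathcal M$ be $[\delta,H_*]$ with Lebesgue measure, together with one atom $*$ of mass $n$. Put $\xi_i(*):=(\phi(E_i)/(nA_i))^{1/2}$. For $t\le h_i(n)$ we have $t\xi_i(*)\le1$, so the atom contributes exactly the first term of \eqref{repr}. By \eqref{repr} and \eqref{aux}, conditions \eqref{model1} and \eqref{model2} hold with $\xi_i$ in place of $T_i\zeta$.

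They still hold if $\xi_i$ is replaced on $[\delta,H_*]$ by a function $\tilde\xi_i$ such that either
$$
\text{(a)}\ \ \xi_i((1+\delta)H)\le\tilde\xi_i(H)\le\xi_i(H)\qquad\text{or}\qquad\text{(b)}\ \ e^{-\delta}\xi_i\le\tilde\xi_i\le e^\delta\xi_i.
$$
This is clear for \eqref{model2}. For \eqref{model1} in case (a), note that on $[0,\infty)$ the function $\Theta$ is the difference of the nondecreasing functions $\min\{z^2,4\}$ and $\min\{z^2,4\}-\Theta(z)$. Both are bounded by $4\min\{1,z^2\}$. By a change of variable and \eqref{aux}, the integral of each changes by at most $C\delta(1+\psi_i(t))$. In case (b), use \eqref{aux} and the inequality
$$
|\Theta(\tilde z)-\Theta(z)|\le C\delta\min\{1,z^2\}+C\,{\bf 1}_{\{|z-1|\le C\delta\}},\qquad e^{-\delta}z\le\tilde z\le e^\delta z.
$$

The function $\xi_i$ is nonincreasing. Hence (a) holds if, on each interval $[\delta(1+\delta)^j,\delta(1+\delta)^{j+1})$, we let $\tilde\xi_i$ be the value of $\xi_i$ at the right endpoint. Then $\tilde\xi_i=T_i\zeta$, where $\zeta$ lists the indicators of these intervals and of the atom. So $k\le\delta^{-3}\ln n$, and Corollary \ref{conclusion} gives $m_\Phi(N,\eps)\lesssim N\ln N$. \qed

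\section{Discretization for functions of arbitrary power growth}\label{S4}

\subsection{The key step}

Fix a configuration of size $n$ and dimension $N$. Put $\Gamma:=\Gamma_\Phi(2N)$ and $S:=128\Gamma$. By \eqref{growth}, $2N\le\Gamma\le C\Gamma_\Phi(N)\le N^C$. We claim that
\begin{equation}\label{leak}
\Bigl(\frac t{h_i(H)}\Bigr)^2\le\frac1{2N}+\frac\Gamma{2NH}(1+\psi_i(t)),\qquad H\ge1,\quad0\le t\le h_i(H).
\end{equation}
Indeed, let $t':=\max\{t,h_i(1)\}\ge1$ and $\lambda:=h_i(H)/t'\ge1$. The left-hand side is at most $\lambda^{-2}$, so the first term suffices if $\lambda>\sqrt{2N}$. Otherwise
$$
H=\psi_i(\lambda t')\le\omega_\Phi(\lambda)\psi_i(t')\le\lambda^2\frac\Gamma{2N}(1+\psi_i(t)).
$$

Call an index $i$ \emph{regular} if $\psi_i(u_i(f))\le S$ for all $f\in\cB$.

\begin{lemma}\label{regular}
All but at most $n/64$ indices are regular.
\end{lemma}

\begin{proof}
Let $I$ be the set of the other indices. For $i\in I$, choose $f_i\in\cB$ with $u_i(f_i)=E_i:=\max_{\cB}|u_i|$. The matrix $U=(u_j(f_i)/E_j)_{i,j\in I}$ has unit diagonal and rank at most $N$. Hence $|I|^2=(\operatorname{tr}U)^2\le N\sum U_{ij}^2$. Applying \eqref{leak} with $H=\psi_j(E_j)>S$, we get
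$$
|I|^2\le N|I|\Bigl(\frac{|I|}{2N}+\frac{\Gamma n}{NS}\Bigr).
$$
Thus $|I|\le2\Gamma n/S=n/64$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}$(i)$: the upper bound}

Let $H_j:=\delta(1+\delta)^j$, and let $J$ be the first index with $H_J\ge2S$. Then $1/\delta\le J\le\delta^{-2}\ln N$. Set
$$
A:=\Gamma/N,\quad\Lambda:=C_1\ln(AJ),\quad z_0:=\delta/\Lambda,\quad\tau^{-1}:=C_2\delta^{-2}(A\Lambda+z_0^{-2q_0}).
$$
The constant $C_2$ is chosen below, and $C_1$ is then taken so large that $e^{\Lambda/2}\ge J/\tau$. Since $\Lambda\le C\ln(N/\delta)$ and $\Lambda^{2q_0}\le CAJ$, we have $\tau^{-1}\le\delta^{-C}A\ln N$.

Let $w$ be given by \eqref{hull}, and let $i$ be regular with $w_i\le64$. For $0\le j<J$ and $z>0$, put
$$
\mu_j(z):=H_j\,\rho\{f\colon|u_i(f)|>zh_i(H_j)\}.
$$
For any $H\ge0$, the sum of $\delta H_j$ over the indices $j<J$ with $H_j<H$ lies between $\min\{H,2S\}-\delta$ and $(1+\delta)H$. Apply this with $H=\psi_i(u_i(f)/z)$ and integrate. Together with \eqref{growth} and Markov's inequality, this gives
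\begin{equation}\label{layers}
\Bigl|\sum_j\delta\mu_j(1\pm\delta)-w_i\Bigr|\le C\delta,\qquad
\sum_j\delta\mu_j(z_0)+\max_j\mu_j(z_0)\le Cz_0^{-q_0}.
\end{equation}

Consider $Y_j:=u_i(Z(\tau H_j\rho))/h_i(H_j)$. Call its jumps small if their modulus is at most $z_0$, and large otherwise. Let $Y_j'$ be the signed sum of the small jumps. By \eqref{leak}, and trivially if $H_j<1$,
$$
H_j\int\min\{1,(u_i(f)/h_i(H_j))^2\}\,\rho(df)\le CA.
$$
Since $\cosh x-1\le x^2$ for $|x|\le1$, it follows that $\E\exp(Y_j'/z_0)\le\exp(C\tau Az_0^{-2})\le e^{\Lambda/2}$ for large $C_2$. Hence $\PP(|Y_j'|>\delta)\le2e^{-\Lambda/2}$.

The number of large jumps is a Poisson variable with mean $\tau\mu_j(z_0)$. Outside the events that $|Y_j'|>\delta$ or that there are two large jumps, $Y_j$ is within $\delta$ of its only large jump (up to sign), or of $0$. Therefore
$$
\tau\mu_j(1+\delta)-e_j\le\PP(|Y_j|>1)\le\tau\mu_j(1-\delta)+e_j,
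$$
where $e_j:=2(\tau\mu_j(z_0))^2+2e^{-\Lambda/2}$. By \eqref{layers} and the choice of parameters, $\sum_j\delta e_j/\tau\le C\delta$.

Take independent copies $Z^{j,l}$ of $Z(\tau H_j\rho)$, $l\le r:=\lceil C_3/(\tau\delta)\rceil$, and put
$$
y_i:=\frac\delta{\tau r}\sum_{j<J}\sum_{l\le r}{\bf 1}_{\{|u_i(Z^{j,l})|>h_i(H_j)\}},\qquad i=1,\ldots,n.
$$
For the indices considered above, $|\E y_i-w_i|\le C\delta$. The variance of $y_i$ is at most $\delta(\tau r)^{-1}\E y_i\le\delta^2/64$ for large $C_3$. So some realization has $|y_i-w_i|\le C\delta$ for all but at most $3n/64$ indices. The set $\cN$ of all vectors of this form, with arbitrary $Z^{j,l}\in X$, is thus a $C\delta$-net. By \eqref{sauer},
$$
\ln|\cN|\le JrN\ln(e+2en/N)\le\delta^{-C}\,\Gamma\ln^2N\,\ln(e+2en/N).
$$
If $n=T\Gamma\ln^3N$, the last logarithm is at most $C\ln N\ln(e+T)$. Hence $\ln|\cN|<n/16$ for $T\ge\delta^{-C'}$. Lemmas \ref{entropy} and \ref{iteration} complete the proof. \qed

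\subsection{Proof of Theorem \ref{T1}$(ii)$: the upper bound}

We need two known results. Write $b_k:=2^{-k}$ and $[t]_k:=\min\{\max\{|t|,b_k\},2b_k\}$.

\begin{lemma}[{\cite[Lemma 3.3]{DK2}}]\label{DK}
Let $q>2$, $W\ge2$, $\tau\in(0,1]$, and let $r\ge2$ be an integer. Let $(v_j)_{j\in I}$ be a finite family in a Euclidean space with $|v_j|\le1$. There is an at most countable set $\cV\subset\R^I\setminus\{0\}$ with weights $w(V)\in(0,1]$ such that $\sum_{V\colon V(j)\ne0}w(V)\le1$ for each $j$, and the following holds. Let $k\ge1$, $|x|\le1$ and $\sum_j|\langle v_j,x\rangle|^q\le W$. Then there are $z^k\in\R^I$ and a finite set $\cV_k\subset\cV$ of vectors with disjoint supports for which
$$
|z^k_j-\langle v_j,x\rangle|\le\tau b_k/4,\qquad\sum_{V\in\cV_k}V(j)=([z_j^k]_k/b_k)^q-1\qquad\forall j\in I,
$$
$$
|\cV_k|\le C(r)(\tau b_k)^{-2},\qquad\sum_{V\in\cV_k}\ln\frac1{w(V)}\le C(q,r)(\tau b_k)^{-2-2/r}\ln\frac{2W}{\tau b_k}.
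$$
\end{lemma}

\begin{lemma}[\cite{LM}; see {\cite[Section 2]{PT}} for this form]\label{LM}
Let an at most countable family of vectors $V\in\R^I$ and numbers $\lambda_V\ge0$ satisfy $\sum_V\exp(-\lambda_V^2/16)\le|I|/16$. Then there is $s\in[-1,1]^I$ with at least $|I|/2$ coordinates of modulus one such that $|\langle s,V\rangle|\le\lambda_V|V|$ for all $V$.
\end{lemma}

Let $\Phi(t)t^{-p}$ be almost increasing, $p>2$. Then $q_0\ge p$, and $\omega_\Phi(\sqrt N)\ge cNt^{-2}\omega_\Phi(t)$ for $1\le t\le\sqrt N$. So $\Gamma_\Phi(N)\asymp\omega_\Phi(\sqrt N)$. By Lemma \ref{iteration}, it suffices to show that a configuration with $W:=n/S\ge2$ is $CW^{-1/6}$-balanced.

Let $U(f)$ be the vector with coordinates $u_j(f)/h_j(S)$, where $j$ runs over the regular indices. By \eqref{leak}, $|U(f)|^2\le n/N$ on $\cB$. Let $P$ be the orthogonal projection onto $U(X)$. Its trace is at most $N$, so the set $I$ of regular indices with $|Pe_j|^2\le4N/n$ has at least $n/2$ elements. For $j\in I$ and $f\in\cB$, put
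$$
v_j:=\tfrac12\sqrt{n/N}\,Pe_j,\qquad x:=\sqrt{N/n}\,U(f),\qquad\varphi_j(t):=\psi_j(2h_j(S)t)/S.
$$
Then $|v_j|\le1$ and $|x|\le1$. The numbers $z_j:=\langle v_j,x\rangle$ satisfy $|z_j|\le1/2$ and $\varphi_j(z_j)=\psi_j(u_j(f))/S$. Since $\varphi_j(1/2)=1$, we have
$$
\varphi_j(t)\le C|t|^p\quad\text{for }|t|\le1,\qquad\sum_j|z_j|^{q_0}\le\sum_j\varphi_j(z_j)\le W.
$$

Apply Lemma \ref{DK} with $q=q_0$, $\tau=W^{-1/6}$, and $r$ such that $2+2/r<p$. For $V\in\cV$ and $k\ge1$, define
$$
V^k(j):=\varphi_j\bigl(b_k(1+V(j)_+)^{1/q_0}\bigr)-\varphi_j(b_k),\qquad\lambda_{V,k}^2:=16\ln\bigl(2^{k+4}/w(V)\bigr).
$$
Since $\sum_Vw(V)\le|I|$, Lemma \ref{LM} applies to the vectors $V^k$. Let $s$ be the resulting vector, extended by zero outside $I$. After a change of sign, at least $n/8$ of its coordinates equal $-1$.

Fix $f\in\cB$. By telescoping and by the disjointness of supports,
$$
\varphi_j(z_j)=\sum_{k\ge1}\bigl(\varphi_j([z_j]_k)-\varphi_j(b_k)\bigr),\qquad
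\sum_{V\in\cV_k}V^k(j)=\varphi_j([z^k_j]_k)-\varphi_j(b_k).
$$
Outside $I_k:=\{j\colon|z_j|>3b_k/4\}$ we have $[z_j]_k=[z_j^k]_k=b_k$. By \eqref{growth}, $\sum_k\sum_{j\in I_k}\varphi_j(b_k)\le CW$, and $\varphi_j$ has Lipschitz constant $C\varphi_j(b_k)/b_k$ on $[b_k,2b_k]$. Consequently
$$
\sum_k\sum_j\bigl|\varphi_j([z_j]_k)-\varphi_j([z_j^k]_k)\bigr|\le C\tau W,\qquad
\sum_{V\in\cV_k}|V^k|^2\le C\sum_{j\in I_k}\varphi_j(b_k)^2\le Cb_k^pW.
$$
The Cauchy--Schwarz inequality and the last two bounds of Lemma \ref{DK} now give
$$
\Bigl|\sum_js_j\varphi_j(z_j)\Bigr|\le C\tau W+C\sum_{k\ge1}\Bigl(b_k^pW(\tau b_k)^{-2-2/r}\ln\frac{2W}{\tau b_k}\Bigr)^{1/2}\le CW^{5/6}.
$$
Multiplying by $S$, we obtain the bound $CnW^{-1/6}$, as required. \qed

\section{Lower bounds}\label{S5}

Fix $\Lambda\ge1$. In this section $\nu$ is any positive measure with $m$ atoms such that
$$
\Lambda^{-1}\|f\|_{L^\Phi(\mu)}\le\|f\|_{L^\Phi(\nu)}\le\Lambda\|f\|_{L^\Phi(\mu)}\qquad\forall f\in X_N,
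$$
and constants may depend on $\Lambda$. By \eqref{growth}, $\Phi_\mu(f)\asymp1$ implies $\Phi_\nu(f)\asymp1$. In each example $\Omega$ is finite. It contains one extra point, at which all functions vanish and which carries the unused mass of $\mu$.

\subsection{Proof of Theorem \ref{T1}$(i)$ and $(ii)$: the lower bound}

Take an integer $1\le k\le N$ and a number $s\ge1$, and let $K:=\lfloor N/k\rfloor$. Spread the mass $1/\Phi(s)$ uniformly over $K$ disjoint copies of $\{-1,1\}^k$. For $v=(v_1,\ldots,v_K)\in(\R^k)^K$, let $f_v(x):=s\langle v_j,x\rangle$ on the $j$-th copy.

At least half of the copies contain at most $2m/K$ atoms of $\nu$ each. Let $W$ be their total $\nu$-mass. Consider the vectors $v$ with $v_j\in k^{-1/2}\{-1,1\}^k$ on these copies and $v_j=0$ on the others. If $\zeta$ is the sum of $k$ random signs divided by $\sqrt k$, then $\E\,\Phi(s|\zeta|)\asymp\Phi(s)$ by \eqref{growth} and Khintchine's inequality. Thus $\Phi_\mu(f_v)\asymp1$, and hence $\Phi_\nu(f_v)\asymp1$, for all such $v$.

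Averaging over $v$ gives $W\Phi(s)\ge c$. Choosing each $v_j$ in the direction of the heaviest atom of its copy gives $\frac{KW}{2m}\Phi(s\sqrt k)\le C$. Therefore $m\ge c\frac Nk\Phi(s\sqrt k)/\Phi(s)$. Taking the supremum over $s$ and $k$, and using \eqref{growth}, we get $m\ge c\Gamma_\Phi(N)\ge c\,\omega_\Phi(\sqrt N)$. \qed

\subsection{Dominating dilates}

The additional logarithms come from dilates of $\Phi$ that dominate each other at different heights.

\begin{lemma}\label{dominate}
There is $\eta=\eta(\Lambda,p_0,q_0)\in(0,1]$ with the following property. Let $\Psi_r(t)=c_r\Phi(b_rt)$, $r=1,\ldots,K$, where $b_r,c_r>0$ and $\sum c_r\le1$. Suppose that, for some $t_1,\ldots,t_K>0$,
\begin{equation}\label{dom}
2\le\Psi_r(t_r)\le N/2,\qquad\sum_{r'\ne r}\Psi_{r'}(t_r)\le\eta\,\Psi_r(t_r)\qquad\forall r.
\end{equation}
Then there is an $N$-dimensional space for which necessarily $m\ge NK/2$.
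\end{lemma}

\begin{proof}
Give the point $(j,r)$, $j\le N$, $r\le K$, the $\mu$-mass $c_r/N$, and write its $\nu$-mass as $\lambda_{jr}c_r/N$. For $v\in\R^N$, put $f_v(j,r):=b_rv_j$. Then
$$
\Phi_\nu(f_v)=\frac1N\sum_{j,r}\lambda_{jr}\Psi_r(|v_j|).
$$
Let $H_r:=\Psi_r(t_r)$, $n_r:=\lfloor N/H_r\rfloor$ and $\bar\lambda_r:=N^{-1}\sum_j\lambda_{jr}$. Note that $n_rH_r/N\in[1/2,1]$. If $v=t_r{\bf 1}_J$ with $|J|=n_r$, then $\Phi_\mu(f_v)\in[1/2,2]$. Hence $c'\le\Phi_\nu(f_v)\le C'$, with $c',C'$ depending only on $\Lambda,p_0,q_0$. Averaging the upper bound over all $J$ gives $\bar\lambda_r\le2C'$ for every $r$.

If $m<NK/2$, then for some $r$ the set $J_0:=\{j\colon\lambda_{jr}=0\}$ has more than $N/2\ge n_r$ elements. Averaging the lower bound over $J\subset J_0$, we obtain
$$
c'\le\frac{n_r}{|J_0|}\sum_{r'\ne r}\bar\lambda_{r'}\Psi_{r'}(t_r)\le4C'\eta.
$$
This is impossible for small $\eta$.
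\end{proof}

Below we may assume that $N$ is large, since always $m_\Phi(N,\eps)\ge1$.

\subsection{Proof of Theorem \ref{T2}: the lower bounds}\label{lowerT2}

The bound $m\ge cN$ has already been proved. The argument for the other two cases does not use $p<2$.

Fix $T$ with $2\sum_{j\ge1}e^{-Tj}\le\eta$, and put $Y:=(\ln N)/(2q_0)$. Let $y_0$ be so large that $\Phi(e^{y_0})\ge4$ and the condition on $G''$ holds on $[y_0,\infty)$. Suppose that we have points $y_1<\cdots<y_K$ in $[0,Y]$ and numbers $a_1,\ldots,a_K\ge y_0$ such that each function $d_r(y):=G(a_{r+1}+y)-G(a_r+y)$ is nondecreasing on $[0,\infty)$ and
\begin{equation}\label{increment}
d_r(y_{r+1})-d_r(y_r)\ge2T.
\end{equation}
Put $b_r:=e^{a_r}$ and $t_r:=e^{y_r}$. Choose the $c_r$ successively so that $\Psi_1(t_1)=2$ and $\Psi_{r+1}(t_r)=e^{-T}\Psi_r(t_r)$. The ratio $\Psi_{r+1}/\Psi_r$ is then at most $e^{-T}$ on $[1,t_r]$ and at least $e^T$ on $[t_{r+1},\infty)$. Hence
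$$
\Psi_{r'}(t_r)\le e^{-T|r-r'|}\Psi_r(t_r).
$$
Moreover,
$$
2\le\Psi_1(t_r)\le\Psi_r(t_r)\le e^{q_0Y}\Psi_r(t_1)\le2\sqrt N,\qquad
\sum_rc_r\le\frac{\sum_r\Psi_r(t_1)}{\Phi(e^{y_0})}\le1.
$$
So Lemma \ref{dominate} gives $m\ge NK/2$. It remains to choose $a_r$ and $y_r$.

If $G''\asymp y^{-2}$, take $a_r=y_r=y_0M^r$ with $M>1$. The left-hand side of \eqref{increment} is the integral of $G''(a+y)$ over $[y_r,y_{r+1}]^2$, which is at least $c\ln\frac{(1+M)^2}{4M}$. Thus a large constant $M$ works, and we can take $K\asymp\ln Y\asymp\ln\ln N$.

If $|G''|\asymp y^{\gamma-2}$, let $\sigma$ be the sign of $G''$, and take $y_r=rY/K$ and $a_r=2Y+\sigma y_r$. Then $d_r$ is nondecreasing, and the left-hand side of \eqref{increment} is at least $c(Y/K)^2Y^{\gamma-2}$. Thus we can take $K\asymp(\ln N)^{\gamma/2}$. \qed

\subsection{Proof of Theorem \ref{T1}$(iii)$: the example}

Let $\varphi$ be the continuous function on $[0,\infty)$ with $\varphi(s)=s$ for $s\le e$ such that, for every $j\ge0$,
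$$
\varphi(s)/s\text{ is constant for }\ln s\in[4^j,2\cdot4^j],\quad
\varphi(s)\text{ is constant for }\ln s\in[2\cdot4^j,4^{j+1}].
$$
Put $\Phi(t):=\int_0^t\varphi(s)\,ds$. Then $\Phi$ is convex, $\Phi(t)t^{-2}$ is nonincreasing, and $t\varphi(t)/2\le\Phi(t)\le t\varphi(t)$. For $s_j:=\exp(2\cdot4^j)$ and $|\ln t|\le4^j$, it follows that $\Phi(s_jt)\le2\min\{t,t^2\}\Phi(s_j)$.

For a large constant $M$, let $K:=\lfloor(\ln N)/(3\ln M)\rfloor$ and
$$
t_r:=M^r,\qquad\Psi_r(t):=2M^{3r/2}\,\frac{\Phi(s_jM^{-r}t)}{\Phi(s_j)},\qquad r=1,\ldots,K.
$$
Here $j$ is so large that $4^j\ge\ln N$ and $\sum_r2M^{3r/2}\le\Phi(s_j)$. Then $2\le\Psi_r(t_r)\le2\sqrt N$ and $\Psi_{r'}(t_r)\le2M^{-|r-r'|/2}\Psi_r(t_r)$. So \eqref{dom} holds, and $m\ge cN\ln N$. \qed

\section{Model cases and applications to sampling recovery}\label{S6}

{\sc Proof of Theorem \ref{T3}.}
For $\Phi_{p,\alpha}$ we have $G'(y)\to p$ and $G''(y)=-\alpha y^{-2}+O(e^{-y})$, with $G''=0$ when $\alpha=0$. So Theorem \ref{T2} covers $p<2$. If $p>2$, then $\Phi_{p,\alpha}(t)t^{-p'}$ is almost increasing for $2<p'<p$, and $\omega_{\Phi_{p,\alpha}}(t)\asymp t^p(\ln(e+t))^{\max\{\alpha,0\}}$ for $t\ge1$. So Theorem \ref{T1}$(ii)$ applies.

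Let $p=2$ and $\alpha<0$. The lower bound was proved in Subsection \ref{lowerT2}. For the upper bound we return to Subsection \ref{quadratic}. Up to the normalizing dilation,
$$
F'(s)=|\alpha|\,s^2(e^b+s)^{-1}\ln^{\alpha-1}(e^b+s).
$$
Hence $sF'(s)/F(s)$ lies between two positive constants, and integration by parts shows that it equals $2+O(1/\ln s)$ as $s\to\infty$. Thus $L(y):=-\ln F^{-1}(e^y)$ satisfies the assumption of Lemma \ref{slow} with $p=2$. That lemma provides functions $\tilde\xi_i=T_i\zeta$ satisfying condition (b) of Subsection \ref{quadratic}, with $k\le1+\delta^{-3}\ln\ln n$. Corollary \ref{conclusion} completes the proof. \qed

\begin{example}\label{variable}
Fix $0<p_-<p_+<2$. For a continuous exponent $p\colon\Omega\to[p_-,p_+]$, consider the Luxemburg norm generated by $\int|f(x)|^{p(x)}\,d\mu$, and its analogue for $\nu$. In the worst case over $\mu$, $p(\cdot)$ and $X_N$, the number of points needed for \eqref{discr} has order $N\sqrt{\ln N}$.

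Indeed, the proofs in Section \ref{S2} and those of Proposition \ref{key}, Corollary \ref{conclusion} and Lemmas \ref{hash} and \ref{dominate} use only growth bounds, which are uniform here. They apply without change to $\psi_i(t)=|t|^{p_i}/A_i$. Now $\xi_i(H)=A_i^{-1/p_i}e^{-ax}$, with $a=1/p_i$ and $x=\ln H$. The first factor is absorbed in the $\beta_j$. Lemma \ref{triangle} covers the kernel $-ax$ with at most $\delta^{-1}\sqrt{\ln n}$ terms, which proves the upper bound.

For the lower bound, repeat Subsection \ref{lowerT2} with $\Psi_r(t)=c_r(bt)^{p_r}$, where $b^{p_-}=4$, $p_r=p_-+r(p_+-p_-)/K$ and $y_r=rY/K$. The left-hand side of \eqref{increment} becomes $(p_+-p_-)Y/K^2$, so we can take $K\asymp\sqrt{\ln N}$.
\end{example}

For a class ${\bf F}\subset C(\Omega)$, let $d_N({\bf F},\|\cdot\|_\infty)$ be its Kolmogorov width in $C(\Omega)$. Let $\varrho_m^*({\bf F},L^\Phi(\mu))$ be the infimum of the worst-case errors in $L^\Phi(\mu)$ of all methods, linear or not, that use $m$ fixed function values and take values in a subspace of dimension at most $m$.

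\begin{corollary}\label{recovery}
Let $\Phi\in\cO$ and $m\ge\max\{N,m_\Phi(N,1/2)\}$. Then, for every $\mu$ and every ${\bf F}\subset C(\Omega)$,
$$
\varrho_m^*({\bf F},L^\Phi(\mu))\le C(\Phi)\,d_N({\bf F},\|\cdot\|_\infty).
$$
\end{corollary}

\begin{proof}
We use the standard argument of \cite{Tem} and \cite[Lemma 6.1]{KT}. Given $X_N$, choose $\nu$ satisfying \eqref{discr} with $\eps=1/2$. Let $\hat f\in X_N$ be a best approximation to $f$ in $L^\Phi(\nu)$; it can be chosen to depend only on the values of $f$ at the atoms. For any $u\in X_N$, the quasi-triangle inequality gives
$$
\|u-\hat f\|_{L^\Phi(\mu)}\le2\|u-\hat f\|_{L^\Phi(\nu)}\le C\|f-u\|_{L^\Phi(\nu)}\le C\|f-u\|_\infty,
$$
since $\nu$ is a probability measure. Hence $\|f-\hat f\|_{L^\Phi(\mu)}\le C\|f-u\|_\infty$. Optimize over $u$ and $X_N$.
\end{proof}

\begin{example}
Let $\Phi(t)=t^p\ln^\alpha(e+t)/\ln^\alpha(e+t^{-1})$, with $p>2$ and $\alpha\ge0$. In \cite[Section 6]{KT}, the error bound $C(\ln N)^{\alpha/p}d_N({\bf F},\|\cdot\|_\infty)$ is obtained from $O(N^{p/2}\ln^{3+2\alpha}N)$ samples. Theorem \ref{T1}$(ii)$ and Corollary \ref{recovery} give the bound $Cd_N({\bf F},\|\cdot\|_\infty)$ from $O(N^{p/2}\ln^\alpha N)$ samples.
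\end{example}

\begin{thebibliography}{99}

\bibitem{AKO} A. Andoni, R. Krauthgamer, K. Onak, \emph{Streaming algorithms via precision sampling}, Proc. 52nd IEEE FOCS (2011).

\bibitem{BSS} J. Batson, D. Spielman, N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{BLM} J. Bourgain, J. Lindenstrauss, V. Milman, \emph{Approximation of zonoids by zonotopes}, Acta Math. 162 (1989), 73--141.

\bibitem{DK1} F. Dai, E. Kosov, \emph{Weighted empirical approximation of $L_p$ norms for $p\in(1,2)$}, arXiv:2612.02223.

\bibitem{DK2} F. Dai, E. Kosov, \emph{Equal-weight sampling discretization of $L_p$ norms for $p>2$}, arXiv:2612.13782.

\bibitem{DKT} F. Dai, E. Kosov, V. Temlyakov, \emph{A survey of sampling discretization of integral and uniform norms}, arXiv:2603.02459.

\bibitem{ES} R. Eldan, M. Singh, \emph{Efficient algorithms for discrepancy minimization in convex sets}, Random Structures Algorithms 53 (2018), 289--307.

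\bibitem{In} P. Indyk, \emph{Stable distributions, pseudorandom generators, embeddings, and data stream computation}, J. ACM 53 (2006), 307--323.

\bibitem{JLLS} A. Jambulapati, J. R. Lee, Y. P. Liu, A. Sidford, \emph{Sparsifying generalized linear models}, arXiv:2311.18145.

\bibitem{KT} E. Kosov, S. Tikhonov, \emph{Sampling discretization in Orlicz spaces}, arXiv:2406.03444.

\bibitem{Lew} D. R. Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. 63 (1978), 207--212.

\bibitem{Sim} \emph{Linear-size simultaneous equal-weight sampling discretization in $L_p$ for $0<p\le2$}, preprint, arXiv:2612.13781.

\bibitem{LM} S. Lovett, R. Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. 44 (2015), 1573--1582.

\bibitem{MMWY} C. Musco, C. Musco, D. P. Woodruff, T. Yasuda, \emph{Active linear regression for $\ell_p$ norms and beyond}, arXiv:2111.04888.

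\bibitem{PT} D. M. Pellegrino, E. V. Teixeira, \emph{Sharp discretization of $L_p$ norms}, arXiv:2611.40087.

\bibitem{PW} S. Pettie, D. Wang, \emph{Sketching, moment estimation, and the L\'evy--Khintchine representation theorem}, Proc. 16th ITCS (2025).

\bibitem{RR} V. Reis, T. Rothvoss, \emph{Linear-size $\ell_1$ sparsifiers}, arXiv:2606.28147.

\bibitem{Ta1} M. Talagrand, \emph{Embedding subspaces of $L_1$ into $\ell_1^N$}, Proc. Amer. Math. Soc. 108 (1990), 363--369.

\bibitem{Ta2} M. Talagrand, \emph{Embedding subspaces of $L_p$ in $\ell_p^N$}, Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 311--325.

\bibitem{Tem} V. Temlyakov, \emph{On optimal recovery in $L_2$}, J. Complexity 65 (2021), 101545.

\end{thebibliography}

\end{document}
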